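\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exple}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\gX}{\mathfrak X}
\newcommand{\gY}{\mathfrak Y}
\newcommand{\gB}{\mathfrak B}

\begin{document}
\title[Van Kampen's theorem for bisets]{A short proof of van Kampen's theorem for bisets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
  Bartholdi and Dudko showed that compatible covers cut the biset of a
  correspondence $Y\leftarrow Z\to X$ into a \emph{graph of bisets},
  from which it can be reassembled.

  We prove their theorem by writing down the inverse of the
  reassembling map. One formula defines this inverse. To check it, one
  cuts paths in $Z$ into pieces, and never has to subdivide a homotopy.

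  We also show that the two properties of the covers on which the
  theorem rests are necessary, and verify them for the usual covers by
  open sets or subcomplexes.
\end{abstract}
\maketitle

\section{Introduction}
This note gives a simpler proof of the main result of~\cite{bd1}, van
Kampen's theorem for correspondences. For its role in the study of
Thurston maps, see the survey~\cite{bd0}.

\subsection{Bisets}
A correspondence is a pair of continuous maps
$Y\overset{i}{\leftarrow}Z\overset{f}{\to}X$. It determines a set
$B(f,i)$ on which $\pi_1(Y)$ acts on the left and $\pi_1(X)$ on the
right. Such \emph{bisets} are a basic tool in dynamics since the work
of Nekrashevych~\cite{nek}. If the three spaces carry compatible
covers, the bisets of the pieces form a graph of bisets $\gB$. The
theorem, Theorem~\ref{thm:main} below, says that a natural map
$\Theta$ from the \emph{fundamental biset} $\pi_1(\gB)$ to $B(f,i)$ is
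an isomorphism.

The proof in~\cite[\S4.2]{bd1}, the only one we know of, first
identifies the acting groups by the classical van Kampen theorem. It
then appeals to van Kampen's argument a second time, to show that
$\Theta$ is injective: a homotopy between the images of two words has
to be broken into elementary moves on words.

We remove this second argument. An element of $B(f,i)$ is a point of
$Z$ together with two homotopy classes of paths, one in $Y$ and one in
$X$, and the only relation consists in sliding the point along a path
in $Z$. The inverse of $\Theta$ is therefore defined by looking at a
piece of $Z$ that contains the point, see~\eqref{eq:Psi}, and it has
only to be tested on slides within a single piece. The proof involves
no words, no products of graphs of bisets, and no fundamental group of
$Z$.

The ingredients have well-known relatives. The description of $B(f,i)$
by triples is due to Bartholdi and Dudko~\cite[\S4.1]{bd1}. For finite
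groupoids it is the coend attached to a span by Dell'Ambrogio and
Huglo~\cite{dh}, that is, the set of components of the two-sided
homotopy fibre, for which see~\cite{km}. Our argument is modelled on
the folklore fact that path components can be computed from an open
cover, see e.g.~\cite[Example~6.2]{pra}. Building a map out of local
data, in place of analysing a kernel, is the method of
Crowell~\cite{cro} and Brown~\cite{bro} for the classical theorem.

\subsection{Covers}
The theorem rests on two properties, both asserted
in~\cite[\S3.2]{bd1} for all ``finite $1$-dimensional covers''. The
graphs of groups of $X$ and $Y$ must compute their fundamental groups,
since otherwise the two bisets are not over the same groups; and paths
in $Z$ must split, up to homotopy, into paths lying in the pieces.

Neither property follows from the definition of covers as it is
worded there, and with that definition alone the theorem is false, see
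Example~\ref{ex:bad}. We therefore state both as hypotheses. Nothing is
lost: by Proposition~\ref{prop:nec}, a cover for which the theorem
always holds must have the corresponding property.

Lemma~\ref{lem:split} proves the second property for all open and all
closed finite $1$-dimensional covers. The first property is the
classical van Kampen theorem, and only serves to identify the groups.
To be self-contained we prove it in~\S\ref{s:tame}, for a class that
contains the covers by open sets, or by subcomplexes, in which the
path components of intersections are again members.

\subsection{Notation}
Homotopies of paths fix the endpoints, and $\pi_1(X,p,p')$ is the set
of homotopy classes of paths from $p$ to $p'$. Paths, and arrows in
groupoids, are multiplied from left to right. A path and its class are
denoted by the same letter, and a class in a subspace also stands for
its image in any larger space. References to~\cite{bd1} are to the
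arXiv version.

\section{Graphs of groups}
We recall in this section how a cover gives rise to a graph of groups,
following~\cite[\S3.2]{bd1}, and name the two properties we need.

\subsection{Covers and their groupoids}
\begin{defn}[Finite $1$-dimensional covers]
  Let $(U_x)$ be a finite family of non-empty path connected subspaces
  with union $X$. It is a \emph{finite $1$-dimensional cover} if
  \begin{itemize}
  \item[(C1)] for all $x,x'$, possibly equal, each path component $C$
    of $U_x\cap U_{x'}$ contains a member $U_w$ whose inclusion in
    some open neighbourhood of $C$ is a homotopy equivalence;
  \item[(C2)] $U_x\subseteq U_{x'}\subseteq U_{x''}$ forces $x=x'$ or
    $x'=x''$.
  \end{itemize}
  By (C2) the members are distinct. We write $x\le x'$ for
  $U_x\subseteq U_{x'}$.
\end{defn}

From now on, ``cover'' means finite $1$-dimensional cover. Pick points
$*_x\in U_x$. The graph of groups $\gX$ has the indices $x$ as
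vertices, with groups $G_x=\pi_1(U_x,*_x)$, and has an edge $e=(x,x')$
whenever $x<x'$. For each edge pick a path $\ell_e$ in $U_{x'}$ from
$*_x$ to $*_{x'}$. The \emph{fundamental groupoid} $\pi_1(\gX)$ has
the vertices as objects, and is generated by the groups $G_x$ and the
edges, subject to
\begin{equation}\label{eq:gog}
  g\,e=e\,(\ell_e^{-1}g\ell_e)\qquad\text{for }e=(x,x'),\ g\in G_x,
\end{equation}
the bracket being an element of $G_{x'}$. By convention $e=(x,x)$ is
the identity arrow at $x$, and $\ell_e$ is then constant. The rules
$g\mapsto g$ and $e\mapsto\ell_e$ respect~\eqref{eq:gog}, so they
define maps, compatible with products,
\[\theta\colon\pi_1(\gX,x,x')\to\pi_1(X,*_x,*_{x'}).\]

\begin{defn}[Computing $\pi_1$, splitting paths]
  The cover \emph{computes $\pi_1$} if all these maps $\theta$ are
  bijective. A path \emph{splits} if it is homotopic to a finite
  product of paths each of which lies in a member of the cover. The
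  cover \emph{splits paths} if all paths in $X$ split.
\end{defn}

For path connected $X$, the first condition says that $\gX$ is
connected and that $\theta$ is an isomorphism of fundamental groups.

\subsection{Splitting paths}
\begin{lem}\label{lem:split}
  A cover whose members are all open, or all closed, splits paths.
\end{lem}
\begin{proof}
  It suffices to give each point $p$ a neighbourhood $O_p$ in which
  all paths starting at $p$ split. Indeed, for a path $\varepsilon$,
  ``the part of $\varepsilon$ between $s$ and $t$ splits'' is then an
  equivalence relation on $[0,1]$ with open classes, hence with one
  class.

  For an open cover, let $O_p$ be a member containing $p$. For a
  closed cover, (C1) with $x=x'$ provides open sets $N_x\supseteq U_x$
  with $\pi_1(U_x)\to\pi_1(N_x)$ onto. As $U_x$ is path connected, a
  path in $N_x$ with both ends in $U_x$ is homotopic to a path in
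  $U_x$. Put
  \[O_p=\bigcap_{x:\,p\in U_x}N_x\ \setminus\bigcup_{x:\,p\notin U_x}U_x.\]
  A path in $O_p$ that starts at $p$ ends in some $U_x$. This forces
  $p\in U_x$, so the path lies in $N_x$ and has both ends in $U_x$.
\end{proof}

\section{Correspondences}
We now define the two bisets to be compared, and prove the theorem.
Throughout, $Y\overset{i}{\leftarrow}Z\overset{f}{\to}X$ is a
correspondence with $X$ and $Y$ path connected; $Z$ is arbitrary.

\subsection{The biset of a correspondence}
Fix $\dagger\in Y$ and $*\in X$. A \emph{triple} is
$\xi=(\delta,p,\gamma)$ with $p\in Z$,
$\delta\in\pi_1(Y,\dagger,i(p))$ and $\gamma\in\pi_1(X,f(p),*)$. Its
\emph{slide} along a path $\varepsilon$ in $Z$ from $p$ to $p'$ is the
triple
\[\xi^\varepsilon=\big(\delta\,i(\varepsilon),\ p',\ f(\varepsilon)^{-1}\gamma\big).\]
It depends only on the homotopy class of $\varepsilon$, and
$\xi^{\varepsilon\varepsilon'}=(\xi^\varepsilon)^{\varepsilon'}$.

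\begin{defn}[Biset of a correspondence]
  The biset $B(f,i)=B(f,i,\dagger,*)$ is the set of triples modulo
  slides. The groups $\pi_1(Y,\dagger)$ and $\pi_1(X,*)$ act by
  $h(\delta,p,\gamma)g=(h\delta,p,\gamma g)$.
\end{defn}

Sliding $p$ to a chosen point $p_k$ in its path component leaves only
slides along loops at $p_k$. Thus $B(f,i)$ is the disjoint union of
the products
$\pi_1(Y,\dagger,i(p_k))\otimes_{\pi_1(Z,p_k)}\pi_1(X,f(p_k),*)$, which
is its other description in~\cite[\S4.1]{bd1}.

\subsection{The fundamental biset}
Let $(U_x)$, $(V_y)$, $(W_z)$ be covers of $X,Y,Z$. For $Y$ we write
$\gY,\dagger_y,H_y,m_e$ in place of $\gX,*_x,G_x,\ell_e$. The covers
are \emph{compatible} if order-preserving maps $\lambda,\rho$ are
given with
\[i(W_z)\subseteq V_{\lambda(z)},\qquad f(W_z)\subseteq U_{\rho(z)}.\]
(Preservation of order is implicit in~\cite{bd1}, where it is needed
to define the edge bisets.) For $e=(z,z')$ put
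$\lambda(e)=(\lambda(z),\lambda(z'))$ and
$\rho(e)=(\rho(z),\rho(z'))$.

The \emph{graph of bisets} $\gB$ has at each vertex $z$ the
$H_{\lambda(z)}$-$G_{\rho(z)}$-biset $B_z$ of the restricted
correspondence $V_{\lambda(z)}\leftarrow W_z\to U_{\rho(z)}$, with
basepoints $\dagger_{\lambda(z)}$ and $*_{\rho(z)}$. An edge
$e=(z,z')$, with $z<z'$, carries the biset $B_z$. It maps to $B_z$ by
the identity, and to $B_{z'}$ by
\[(\alpha,p,\beta)^+=\big(m_{\lambda(e)}^{-1}\alpha,\ p,\ \beta\ell_{\rho(e)}\big).\]
This is the graph of bisets of~\cite[\S4.2]{bd1}. If basepoints are
chosen in the $W_z$, as they are there, the last map also involves a
slide from one basepoint to the other, which does not change the class
of a triple.

\begin{defn}[Fundamental biset, {\cite[\S3.4]{bd1}}]
  For vertices $y$ of $\gY$ and $x$ of $\gX$, the biset
  $\pi_1(\gB,y,x)$ is the quotient of
  \begin{equation}\label{eq:fund}
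    \bigsqcup_z\ \pi_1(\gY,y,\lambda(z))\otimes_{H_{\lambda(z)}}B_z
    \otimes_{G_{\rho(z)}}\pi_1(\gX,\rho(z),x)
  \end{equation}
  by the relations
  \begin{equation}\label{eq:edge}
    q\otimes b\otimes r=q\lambda(e)\otimes b^+\otimes\rho(e)^{-1}r
    \qquad\text{for all edges }e=(z,z')\text{ and }b\in B_z.
  \end{equation}
\end{defn}

The \emph{reassembling map} is
\[\Theta\colon\pi_1(\gB,y,x)\to B(f,i,\dagger_y,*_x),\qquad
  q\otimes(\alpha,p,\beta)\otimes r\mapsto\big(\theta(q)\alpha,\ p,\ \beta\theta(r)\big).\]
It is well defined: a slide in $W_z$ is a slide in $Z$, and the two
sides of a tensor relation or of~\eqref{eq:edge} give the same
triple. It intertwines the actions through $\theta$.

\subsection{Van Kampen's theorem for correspondences}
\begin{thm}[Bartholdi--Dudko]\label{thm:main}
  Let $Y\leftarrow Z\to X$ be a correspondence between path connected
  spaces $Y$ and $X$, given with compatible finite $1$-dimensional
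  covers. Suppose that the covers of $X$ and $Y$ compute $\pi_1$, and
  that the cover of $Z$ splits paths, as it does if it is open or
  closed. Then, for all $y$ and $x$, the map $\Theta$ is an
  isomorphism of bisets
  \[\pi_1(\gB,y,x)\cong B(f,i,\dagger_y,*_x).\]
\end{thm}
\begin{proof}
  Use $\theta$ to identify the arrows of $\pi_1(\gY)$ and $\pi_1(\gX)$
  with classes of paths between basepoints; in particular
  $\lambda(e)=m_{\lambda(e)}$ and $\rho(e)=\ell_{\rho(e)}$. We
  construct the inverse of $\Theta$.

  Let $\xi=(\delta,p,\gamma)$ be a triple, and let $p\in W_z$. Choose
  a path $\alpha$ in $V_{\lambda(z)}$ from $\dagger_{\lambda(z)}$ to
  $i(p)$ and a path $\beta$ in $U_{\rho(z)}$ from $f(p)$ to
  $*_{\rho(z)}$, and set
  \begin{equation}\label{eq:Psi}
    \Psi_z(\xi)=\delta\alpha^{-1}\otimes(\alpha,p,\beta)\otimes\beta^{-1}\gamma
    \ \in\pi_1(\gB,y,x).
  \end{equation}
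  Other choices have the form $h\alpha,\beta g$ with
  $h\in H_{\lambda(z)}$ and $g\in G_{\rho(z)}$, and $h,g$ cancel
  across the tensor signs. So we may choose $\alpha,\beta$ as we
  please.

  \smallskip\noindent(a) \emph{If $\varepsilon$ is a path in $W_z$
    starting at $p$, then $\Psi_z(\xi^\varepsilon)=\Psi_z(\xi)$.}
  Compute the left side with $\alpha\,i(\varepsilon)$ and
  $f(\varepsilon)^{-1}\beta$. The outer factors of~\eqref{eq:Psi} are
  unchanged, and the middle one slides along $\varepsilon$.

  \smallskip\noindent(b) \emph{If $e=(z,z')$ is an edge, then
    $\Psi_{z'}(\xi)=\Psi_z(\xi)$.} Compute the left side with
  $m_{\lambda(e)}^{-1}\alpha$ and $\beta\ell_{\rho(e)}$. The claim is
  then the relation~\eqref{eq:edge}.

  \smallskip\noindent(c) \emph{If $p\in W_z\cap W_{z'}$, then
    $\Psi_z(\xi)=\Psi_{z'}(\xi)$.} By (C1), some path $\varepsilon$ in
  $W_z\cap W_{z'}$ leads from $p$ into a member $W_w$ with
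  $w\le z,z'$. By (a) and (b), both sides equal
  $\Psi_w(\xi^\varepsilon)$.

  \smallskip By (c) the $\Psi_z$ define a single map $\Psi$ on
  triples. By (a) it is invariant under slides within a member of the
  cover, hence under all slides, since paths split. So $\Psi$ is
  defined on $B(f,i)$. Formula~\eqref{eq:Psi} gives
  $\Theta(\Psi(\xi))=\xi$. Conversely, computing
  $\Psi_z(q\alpha,p,\beta r)$ with the paths $\alpha,\beta$ themselves
  returns $q\otimes(\alpha,p,\beta)\otimes r$.
\end{proof}

\begin{rem}
  The cover of $Z$ need be neither finite nor $1$-dimensional. Apart
  from splitting, we only used that each path component of
  $W_z\cap W_{z'}$ contains a member. The hypothesis on $X$ and $Y$
  entered only in the first sentence. Without it, the same proof shows
  that $B(f,i)$ is given by~\eqref{eq:fund} and~\eqref{eq:edge}, with
  classes of paths in $Y$ and $X$ in place of arrows of $\pi_1(\gY)$
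  and $\pi_1(\gX)$.
\end{rem}

\subsection{Examples}
Two degenerate correspondences show that the hypotheses cannot be
relaxed. Call a cover \emph{trivial} if it has one member; such a
cover computes $\pi_1$ and splits paths.

\begin{prop}\label{prop:nec}
  Fix a cover of a path connected space. If $\Theta$ is bijective
  whenever this is the cover of $X$ and the other two covers are
  trivial, then it computes $\pi_1$; the same holds with $Y$ in place
  of $X$. If $\Theta$ is bijective whenever this is the cover of $Z$
  and the other two covers are trivial, then it splits paths.
\end{prop}
\begin{proof}
  For the first claim, let $Y=Z$ be a point, sent by $f$ to $*_{x'}$,
  with $\rho(z)=x'$. Then $B_z=G_{x'}$, and $\Theta$ is the map
  $\theta\colon\pi_1(\gX,x',x)\to\pi_1(X,*_{x'},*_x)$. The case of $Y$
  is symmetric.

  For the second, let $Y$ be a point and $f$ the identity of
  $Z=X$. Then $B(f,i)$ has one element, hence so has
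  $\pi_1(\gB,y,x)$. Whether the path $\beta r$ of an element
  $q\otimes(\alpha,p,\beta)\otimes r$ splits over $(W_z)$ is
  unaffected by the defining relations. As the constant path splits,
  so do all paths ending at $*_x$, and hence all paths.
\end{proof}

\begin{exple}\label{ex:bad}
  Cover the disc $\{|t|\le2\}\subset\mathbb C$ by $\{|t|\le1\}$,
  $\{1\le|t|\le2\}$ and $\{1\}$. Condition (C1) holds, with the member
  $\{1\}$ and the whole disc as neighbourhood, and so does (C2). The
  fundamental group of $\gX$ is $\mathbb Z$. For $Y=Z$ a point sent to
  $1$, the biset $\pi_1(\gB)$ is therefore infinite, while $B(f,i)$
  has one element.

  Cover $\mathbb R/\mathbb Z$ by $[0,\frac12]$, $[\frac12,1)$ and
  $\{\frac12\}$. Condition (C1) holds, with open arcs as
  neighbourhoods, and so does (C2). A loop at $\frac12$ that splits is
  homotopic to a product of loops in the members, hence is trivial. So
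  this cover does not split paths.
\end{exple}

\section{Tame covers}\label{s:tame}
It remains to exhibit covers that compute $\pi_1$. This section is
independent of the previous one, and its argument is the classical one
of~\cite{cro,bro}.

\begin{defn}[Tame covers]
  A cover $(U_x)$ is \emph{tame} if there are open sets
  $N_x\supseteq U_x$ such that the inclusions $U_x\hookrightarrow N_x$
  are homotopy equivalences and
  \begin{equation}\label{eq:tame}
    N_x\cap N_{x'}=\bigcup_{w\le x,\,x'}N_w\qquad\text{for all }x,x'.
  \end{equation}
\end{defn}

\begin{exple}\label{ex:tame}
  Suppose that the path components of all $U_x\cap U_{x'}$ are members
  of the cover, so that the $U_x$ themselves
  satisfy~\eqref{eq:tame}. If they are open, the cover is tame with
  $N_x=U_x$. If they are subcomplexes of a CW complex, it is tame as
  well. Indeed, a subcomplex $A$ has a standard open neighbourhood
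  $N(A)$ which deformation retracts to $A$, and whose construction
  commutes with finite unions and intersections,
  see~\cite[Appendix, Proposition~A.5]{hat}; take $N_x=N(U_x)$.
\end{exple}

\begin{prop}[Classical van Kampen theorem]\label{prop:tame}
  A tame cover computes $\pi_1$ and splits paths.
\end{prop}
\begin{proof}
  Identify $G_x$ with $\pi_1(N_x,*_x)$. By~\eqref{eq:tame}, each point
  $p$ has a least index $\mu(p)$ with $p\in N_{\mu(p)}$. Choose a path
  $c_p$ in $N_{\mu(p)}$ from $*_{\mu(p)}$ to $p$. For $p\in N_x$ put
  $e_{p,x}=(\mu(p),x)$ and $c_{p,x}=\ell_{e_{p,x}}^{-1}c_p$. For a
  path $\gamma$ in $N_x$ from $p$ to $p'$, set
  \[F(\gamma)=e_{p,x}\,(c_{p,x}\,\gamma\,c_{p',x}^{-1})\,e_{p',x}^{-1}
    \ \in\pi_1(\gX,\mu(p),\mu(p')),\]
  the bracket being in $G_x$. This respects products and homotopies in
  $N_x$.

  It does not depend on $x$. For suppose $\gamma$ also lies in
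  $N_{x'}$ with $x'\ne x$. The indices $w\le x,x'$ are minimal by
  (C2), so their $N_w$ are disjoint by~\eqref{eq:tame}. Hence $\gamma$
  lies in one $N_w$, and $\mu=w$ along $\gamma$. By~\eqref{eq:gog},
  both values of $F(\gamma)$ equal $c_p\gamma c_{p'}^{-1}\in G_w$.

  Extend $F$ to all paths by cutting them into pieces that lie in the
  $N_x$ and multiplying; two subdivisions agree, having a common
  refinement. Let $(\gamma_s)$ be a homotopy, fix $s_0$, and subdivide
  $\gamma_{s_0}$ at times $0=t_0<\dots<t_n=1$. For $s$ near $s_0$, the
  homotopy maps each rectangle $[s_0,s]\times[t_{j-1},t_j]$ into one
  $N_x$. Multiplying the $n$ resulting identities, the sides
  $[s_0,s]\times\{t_j\}$ cancel or are constant, and
  $F(\gamma_s)=F(\gamma_{s_0})$. So $F(\gamma_s)$ is locally constant
  in $s$, and $F$ is defined on homotopy classes.

  Put $\tau_x=e_{*_x,x}\,(c_{*_x,x})$, the bracket being in $G_x$. The
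  formula for $F$ gives $F(g)=\tau_xg\tau_x^{-1}$ for $g\in G_x$.
  With~\eqref{eq:gog} and $\mu(*_w)=w$, it gives
  $F(\ell_e)=\tau_we\tau_x^{-1}$ for an edge $e=(w,x)$. Moreover
  $\theta(F(\gamma))=c_p\gamma c_{p'}^{-1}$ and
  $\theta(\tau_x)=c_{*_x}$. Therefore
  $\gamma\mapsto\tau_x^{-1}F(\gamma)\tau_{x'}$ is inverse to
  $\theta\colon\pi_1(\gX,x,x')\to\pi_1(X,*_x,*_{x'})$.

  Finally, paths in the image of $\theta$ split, and the ends of any
  path can be joined to basepoints within members of the cover.
\end{proof}

\noindent Theorem~\ref{thm:main}, Lemma~\ref{lem:split} and
Proposition~\ref{prop:tame} together give:
\begin{cor}
  Let $Y\leftarrow Z\to X$ be a correspondence between path connected
  spaces $Y$ and $X$, given with compatible covers. If the covers of
  $X$ and $Y$ are tame, and that of $Z$ is open, closed or tame, then
  $\pi_1(\gB,y,x)\cong B(f,i,\dagger_y,*_x)$ for all $y$ and $x$.\qed
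\end{cor}

\end{document}
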